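\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bc}{\mathbb C}
\newcommand{\br}{\mathbb R}
\newcommand{\bz}{\mathbb Z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fu}{\mathfrak u}
\newcommand{\ca}{\mathcal A}
\newcommand{\cm}{\mathcal M}
\newcommand{\cw}{\mathcal W}
\newcommand{\ii}{\mathrm i}
\newcommand{\ket}{|i\rangle}
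\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Irr}{Irr}

\begin{document}

\title[Toda systems under the optimal growth condition]{Classification of solutions to Toda systems with singular sources under the optimal growth condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The solutions with finite integrals to a Toda system on the plane with singular sources at the origin are known to be parametrized by a subgroup $AN_\Gamma$ of the corresponding complex simple Lie group. For every simple Lie algebra and all source strengths $\Gamma$, we find the optimal growth condition under which this classification holds: the integral of one component over the disc of radius $R$ should be $o(R^{1/h_\Gamma})$ along a sequence of radii. Here $h_\Gamma$ is an explicit integer between $1$ and the Coxeter number, determined by the roots that are integral on $\Gamma$. There always exist solutions whose integrals grow exactly like $R^{1/h_\Gamma}$. We also parametrize the solutions with no growth condition and compute the asymptotics of the integrals whenever they grow polynomially.
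\end{abstract}

\maketitle

\section{Introduction}

Toda systems extend the Liouville equation to an arbitrary complex simple Lie algebra. Their solutions on the plane describe the bubbles in mean field and Chern--Simons problems, and the classification of these solutions is usually carried out under a finite integral condition. In this paper we determine exactly how far that condition can be relaxed.

Let $\fg$ be a complex simple Lie algebra of rank $n$ with Cartan matrix $(a_{ij})$. We consider the system
\begin{equation}\label{toda}
\Delta u_i+4\sum_{j=1}^n a_{ij}e^{u_j}=4\pi\gamma_i\delta_0\quad\text{on }\br^2=\bc,\qquad \gamma_i>-1,\quad 1\le i\le n.
\end{equation}
As in \cite{KLNW}, a solution is a classical solution on $\bc^*=\bc\setminus\{0\}$ with $u_i=2\gamma_i\log|z|+O(1)$ near $0$. Nothing is assumed at infinity. We put
\[
m_i(R)=\int_{|z|<R}e^{u_i}\,dx .
\]

Let $\Delta\supset\Delta^+\supset\{\tau_1,\dots,\tau_n\}$ be the roots, the positive roots and the simple roots. Let $e_i,f_i,H_i$ be Chevalley generators, with $a_{ij}=\tau_i(H_j)$. Let $G=KAN$ be the Iwasawa decomposition of the simply connected group of $\fg$, where $N$ corresponds to the negative roots. For $\Gamma=(\gamma_1,\dots,\gamma_n)$ and a root $\tau=\sum k_i\tau_i$, write $\tau(\Gamma)=\sum k_i\gamma_i$. Following \cite{Nie}, set
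\[
\Delta_\Gamma=\{\tau\in\Delta^+ : \tau(\Gamma)\in\bz\},\qquad
N_\Gamma=\exp\Big(\bigoplus_{\tau\in\Delta_\Gamma}\fg_{-\tau}\Big).
\]
The $i$th fundamental representation carries a $K$-invariant Hermitian norm, and $\ket$ denotes a highest weight vector of norm $1$. Define $U_i$ and $\alpha_i$ by $u_i=\sum_j a_{ij}U_j$ and $\gamma_i=\sum_j a_{ij}\alpha_j$. Let $\Phi_0$ be the multivalued map to $N$ with $\Phi_0^{-1}\partial_z\Phi_0=\sum z^{\gamma_i}f_i$ and $\Phi_0(0)=1$. The known classification reads as follows.

\begin{theorem}[\cite{LWY,Nie,LNW,LMNSWX}]\label{known}
The solutions of \eqref{toda} for which all the $m_i$ are bounded are parametrized by $B\in AN_\Gamma$ through
\begin{equation}\label{finite}
e^{-U_i}=|z|^{-2\alpha_i}\,\big\|B\,\Phi_0(z)\ket\big\|^2,\qquad 1\le i\le n.
\end{equation}
\end{theorem}

Type $A$ is due to Lin, Wei and Ye \cite{LWY}, after the work of Chen and Li \cite{CL} and of Jost and Wang \cite{JW} without sources. Types $B$ and $C$ form the main theorem of Nie \cite{Nie}. Lin, Nie and Wei \cite{LNW} treated all types; see also \cite{KLNW}. Recently Li, Mu, Nie, Shi, Wei and Xu \cite{LMNSWX} showed that it is enough for one $m_i$ to be bounded. Solutions with unbounded $m_i$ have been studied in type $A$. Eremenko \cite{E} proved by Nevanlinna theory that, without sources, solutions of polynomial growth come from linear differential equations with polynomial coefficients, and Zhao \cite{Z} extended this to the punctured plane.

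We show that the range of validity of Theorem \ref{known} is governed by the following number. A \emph{parabolic subsystem} is a nonempty intersection $\Psi$ of $\Delta$ with a linear subspace, and $\rk\Psi$ is the dimension of its span.

\begin{definition}\label{defh}
With $\Psi$ running over the parabolic subsystems of $\Delta$, let
\[
h_\Gamma=\max\Big\{1,\ \max_{\Psi}\frac{|\Psi|}{\rk\Psi+2\,|\Psi\cap\Delta_\Gamma|}\Big\}.
\]
\end{definition}

Our main theorem follows from Propositions \ref{param}, \ref{merom}, \ref{asymp}, \ref{lower} and \ref{sharp}.

\begin{theorem}\label{main}
Let $\fg$ be any complex simple Lie algebra, with Coxeter number $h$, and let $\gamma_i>-1$ be arbitrary.

{\rm (i)} If a solution of \eqref{toda} satisfies
\begin{equation}\label{growth}
\liminf_{R\to\infty}R^{-1/h_\Gamma}\,m_i(R)=0\quad\text{for one index }i,
\end{equation}
then it is given by \eqref{finite} for a unique $B\in AN_\Gamma$, and all its integrals are finite.

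{\rm (ii)} There is a solution of \eqref{toda} for which $R^{-1/h_\Gamma}m_i(R)$ has a finite positive limit for every $i$. These limits can be made arbitrarily small.

{\rm (iii)} The number $h_\Gamma$ is an integer and $1\le h_\Gamma\le h$. It equals $1$ exactly when all the $\gamma_i$ are integers, and it equals $h$ when $\Delta_\Gamma$ is empty.
\end{theorem}

In type $A_n$, $h_\Gamma$ is the number of classes modulo $\bz$ among $0,\gamma_1,\gamma_1+\gamma_2,\dots,\gamma_1+\dots+\gamma_n$. The appendix proves this and gives closed formulas for types $B$ and $C$. For the Liouville equation the critical growth is thus $R$ if $\gamma\in\bz$ (for $\gamma=0$ compare \cite[Theorem 1]{E}) and $R^{1/2}$ otherwise. For instance, $e^{-u}=4|z|\cosh^2(2\operatorname{Im}\sqrt z)$ has $\gamma=-\frac12$ and $m(R)\sim R^{1/2}$.

Theorem \ref{main} rests on a description of all the solutions. Let $2=d_1\le\dots\le d_n=h$ be the degrees of the Weyl group $\cw$. A solution has $W$-invariants $W=(W_1,\dots,W_n)$, which in our normalization are entire functions. In Section \ref{all} we define a set $X_\Gamma$ of $n$-tuples of entire functions by prescribing $W(0)$ and imposing $|\Delta_\Gamma|$ polynomial equations on finitely many Taylor coefficients.

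\begin{theorem}\label{second}
The solutions of \eqref{toda} are parametrized by $(W,B)\in X_\Gamma\times AN_\Gamma$ through formula \eqref{general} below. There are three cases.

{\rm (a)} $W$ is constant. Then the solution is \eqref{finite} and all the $m_i$ are bounded.

{\rm (b)} $W$ is polynomial and nonconstant. Then its \emph{order} $s=\max_j(\deg W_j)/d_j$ is at least $1/h_\Gamma$, and $m_i(R)\sim\frac12\ell_iR^s$ for every $i$, where $\ell_i>0$ is the perimeter of the polygon \eqref{polygon}.

{\rm (c)} Some $W_j$ is transcendental. Then $R^{-a}m_i(R)\to\infty$ for all $a$ and all $i$.
\end{theorem}

The estimates are local at infinity, so they also apply to isolated singularities.

\begin{corollary}\label{local}
Let $u$ satisfy $\Delta u_i+4\sum_j a_{ij}e^{u_j}=0$ for all $i$ on $0<|z|<1$. If
\[
\liminf_{r\to0}\,r^{1/h}\int_{r<|z|<1/2}e^{u_i}\,dx=0
\]
for one $i$, then every $e^{u_j}$ is integrable near $0$. The exponent $1/h$ is optimal.
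\end{corollary}

In \cite{LMNSWX} the integrability of one $e^{u_i}$ is shown to make the singularity conical. By Corollary \ref{local}, the weaker hypothesis above already does so.

\begin{remark}
Every fraction $k/d_j$ with $k$ large is the order of a solution, because the equations of $X_\Gamma$ involve only finitely many coefficients. We determine the least order. We do not decide which of the finitely many other fractions above $1/h_\Gamma$ occur.
\end{remark}

Our method is to regard a solution of order $s$ as a connection of slope $s$ at infinity with prescribed semisimple monodromy. It is known that $1/h$ is the least positive slope of a connection, and that the connection of Frenkel and Gross attains it \cite{FG,KS}. Jakob and Yun \cite{JY} give criteria for the existence of connections with a prescribed residue and a regular semisimple leading term. Here the leading term is arbitrary, and the connections that we construct must have the special form attached to the Toda system, so we argue differently.

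The paper is organized as follows. Section \ref{all} parametrizes the solutions, and Section \ref{grow} relates the growth of the integrals to that of the $W$-invariants. In Section \ref{levi} we bound the order from below by an index theorem on a Levi subalgebra. In Section \ref{least} we construct solutions that attain the bound and complete the proofs. The appendix treats types $A$, $B$ and $C$.

\section{The solutions without integral conditions}\label{all}

We write $\fg=\fn\oplus\fh\oplus\fn_+$, $\fb=\fh\oplus\fn_+$, $N_+=\exp\fn_+$, $f=\sum f_i$ and $\fh_\br=\sum\br H_i$. The $\omega_i$ are the fundamental weights. The antilinear anti-involution $*$ with $e_i^*=f_i$ and $H_i^*=H_i$ satisfies $K=\{g:g^*g=1\}$. Define $\rho,\mu\in\fh_\br$ and $g_\Gamma\in K$ by
\[
\tau_i(\rho)=1,\qquad \tau_i(\mu)=1+\gamma_i>0,\qquad g_\Gamma=\exp(-2\pi\ii\mu).
\]
Then $\Delta_\Gamma$ is the set of roots $\tau$ for which $\tau(\mu)$ is a positive integer.

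We use the coordinate $\zeta=t+\ii\theta$ with $z=e^\zeta$. On holomorphic functions a prime denotes $\partial_\zeta=z\partial_z$, and $z^Y$ means $\exp(\zeta Y)$. Put $v_i=u_i+2t$ and define $V=\sum V_iH_i$ by $\tau_i(V)=v_i$. Away from the origin, \eqref{toda} becomes
\begin{equation}\label{cyl}
V_{\zeta\bar\zeta}+\sum_{i=1}^n e^{v_i}H_i=0.
\end{equation}

If $\Phi^{-1}\Phi_\zeta=\ca$, then replacing $\Phi$ by $\Phi g$ replaces $\ca$ by its \emph{gauge transform} $g^{-1}\ca g+g^{-1}g_\zeta$. We recall the normal form of Drinfeld and Sokolov \cite{DS} and of Kostant \cite{Ko}, which is valid for every semisimple Lie algebra. Fix a basis $p_1,\dots,p_n$ of a complement of $[f,\fn_+]$ in $\fb$ with $[\rho,p_j]=(d_j-1)p_j$.

\smallskip
\noindent(DS) For every smooth $\fb$-valued function $b$, there is a unique $N_+$-valued $\nu$ that transforms $f+b$ into the form $f+\sum D_j[b]\,p_j$. Both $\log\nu$ and the $D_j[b]$ are polynomials in $b$ and its $\zeta$-derivatives. For $\fh$-valued $b$, $D_j[b]$ is homogeneous of weight $d_j$ when $\partial_\zeta^{k-1}b$ has weight $k$. For constant $X\in\fh$, the polynomials $I_j(X)=D_j[X]$ are basic invariants of $\cw$.
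\smallskip

In particular $f+\sum I_j(X)p_j$ is $N_+$-conjugate to $f+wX$ for every $w\in\cw$. It has the same eigenvalues as $X$ in every representation. So $f+\sum c_jp_j$ is nilpotent only if all the $c_j$ vanish.

A \emph{normalized curve} is a holomorphic map $\Phi$ to $G$ such that
\begin{equation}\label{ode}
\Phi^{-1}\Phi'=\ca_W:=f+\sum_{j=1}^n W_jp_j
\end{equation}
for some functions $W_j$. The next lemma is classical \cite{LS,BFOFW,KLNW}. We include the proof to fix the conventions.

\begin{lemma}\label{curve}
On a simply connected domain, the formula $e^{-V_i}=\|\Phi\ket\|^2$ gives a bijection from the normalized curves, modulo left multiplication by $K$, to the solutions of \eqref{cyl}. Moreover $W_j=D_j[-V_\zeta]$.
\end{lemma}

\begin{proof}
Given $\Phi$, write $\Phi=\kappa e^{-V/2}\nu$ with $\kappa\in K$, $V\in\fh_\br$ and $\nu\in N_+$. Then $\|\Phi\ket\|^2=e^{-V_i}$, and
\[
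\kappa^{-1}\kappa_{\bar\zeta}\in\tfrac12V_{\bar\zeta}+\fn_+,\qquad
\kappa^{-1}\kappa_\zeta\in\sum e^{v_i/2}f_i+\fb .
\]
Since $(\kappa^{-1}\kappa_\zeta)^*=-\kappa^{-1}\kappa_{\bar\zeta}$, we get
\begin{equation}\label{lax}
\kappa^{-1}d\kappa=\Big(\sum e^{v_i/2}f_i-\tfrac12V_\zeta\Big)d\zeta-\Big(\sum e^{v_i/2}e_i-\tfrac12V_{\bar\zeta}\Big)d\bar\zeta .
\end{equation}
The integrability condition of \eqref{lax} is \eqref{cyl}. Also $\Theta=\kappa e^{-V/2}$ satisfies $\Theta^{-1}\Theta_\zeta=f-V_\zeta$. So $V$ determines $\nu$ and $W_j=D_j[-V_\zeta]$ by (DS), and it determines $\kappa$ up to a constant left factor.

Conversely, given a solution $V$, solve \eqref{lax} for $\kappa$, take $\nu$ from (DS) for $b=-V_\zeta$, and put $\Phi=\kappa e^{-V/2}\nu$. Then $\Phi^{-1}\Phi_\zeta=\ca_W$ and $Y=\Phi^{-1}\Phi_{\bar\zeta}\in\fn_+$, so that
\[
Y_\zeta+[\ca_W,Y]=\sum W_{j,\bar\zeta}\,p_j .
\]
Suppose that $Y\not\equiv0$, and let $Y_k$ be its nonzero component of lowest degree for $\ad\rho$. Then $[f,Y_k]$ lies in the span of the $p_j$, hence vanishes. This is impossible because $\ad f$ is injective on $\fn_+$. So $\Phi$ is holomorphic.
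\end{proof}

If the coefficients of a system $\Phi^{-1}\Phi'=\ca$ are single-valued in $z$, then $\Phi(\zeta+2\pi\ii)=g\Phi(\zeta)$ for a constant $g$, the \emph{monodromy}. Its conjugacy class depends only on $\ca$. By Lemma \ref{curve}, $V$ is single-valued in $z$ if and only if the $W_j$ are single-valued and the monodromy of $\Phi$ lies in $K$.

We need the method of Frobenius in a form that counts the obstructions.

\begin{lemma}\label{frob}
Let $\lambda\in\fh_\br$ be regular, and let $\fq\supset\fh\oplus\fn$ be a subalgebra of $\fg$. Let $S$ be the set of roots $\tau$ of $\fq$ for which $\tau(\lambda)$ is a positive integer. Consider convergent series
\[
\ca=f-\lambda+\sum_{k\ge1}\ca_kz^k,\qquad \ca_k\in\fq.
\]
There are polynomials $c_\tau$ $(\tau\in S)$ in finitely many of the $\ca_k$, without constant terms, such that the monodromy of $\ca$ is semisimple if and only if all the $c_\tau$ vanish. In that case $\Phi^{-1}\Phi'=\ca$ has a solution $z^{-\lambda}F(z)$ with $F$ holomorphic at $0$ and $F(0)\in N$.
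\end{lemma}

\begin{proof}
As $\lambda$ is regular, conjugation by a constant in $N$ changes $f-\lambda$ into $-\lambda$, and it preserves $\fq$. The gauge transformation $\exp(z^kY_k)$ with $Y_k\in\fq$ adds $(k-\ad\lambda)Y_k$ to the coefficient of $z^k$ and does not change the lower coefficients. For $k=1,2,\dots$ in turn, take the unique $Y_k\in(k-\ad\lambda)\fq$ that puts this coefficient in the kernel of $k-\ad\lambda$. The result is
\[
-\lambda+\sum_{\tau\in S}c_\tau z^{\tau(\lambda)}e_\tau,
\]
where the $e_\tau$ are root vectors and the $c_\tau$ are polynomials of the stated kind. In a faithful representation, the product of the gauge transformations is a formal solution of a linear system with a simple pole, so it converges.

The new system has the solution $z^Yz^{-\lambda}$ with $Y=\sum c_\tau e_\tau$. The element $Y$ is nilpotent and is fixed by $e^{-2\pi\ii\lambda}$. Hence the monodromy $e^{2\pi\ii Y}e^{-2\pi\ii\lambda}$ is semisimple exactly when $Y=0$.
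\end{proof}

\begin{definition}
$X_\Gamma$ is the set of $n$-tuples $W$ of entire functions of $z$ such that $W_j(0)=I_j(-\mu)$ and $\ca_W$ has semisimple monodromy.
\end{definition}

If $W_j(0)=I_j(-\mu)$, then $\ca_W(0)$ is $N_+$-conjugate to $f-\mu$. By Lemma \ref{frob} with $\fq=\fg$, the condition on the monodromy consists of $|\Delta_\Gamma|$ polynomial equations. For $W\in X_\Gamma$ the lemma provides a solution
\[
\Phi_W=z^{-\mu}F(z),\qquad F(0)\in NN_+,
\]
of \eqref{ode}. It extends to all $\zeta\in\bc$ and has monodromy $g_\Gamma$.

\begin{proposition}\label{param}
The formula
\begin{equation}\label{general}
e^{-U_i}=|z|^{2\omega_i(\rho)}\,\big\|B\,\Phi_W\ket\big\|^2,\qquad 1\le i\le n,
\end{equation}
is a bijection from the pairs $(W,B)\in X_\Gamma\times AN_\Gamma$ to the solutions of \eqref{toda}. For constant $W$ it reduces to \eqref{finite}.
\end{proposition}

\begin{proof}
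Formula \eqref{general} says that $e^{-V_i}=\|B\Phi_W\ket\|^2$. Let $u$ be a solution. Then $V-2t\mu$ is bounded for $t\le0$, and $e^{v_i}\to0$ as $t\to-\infty$. By \eqref{cyl} and interior estimates, any sequence of translates of $V-2t\mu$ towards $t=-\infty$ has a subsequence that converges smoothly to a bounded harmonic function on $\bc$, that is, to a constant. So all derivatives of $V-2t\mu$ tend to $0$. Hence $W_j=D_j[-V_\zeta]\to I_j(-\mu)$, and $W_j$ is entire. The monodromy lies in $K$, so $W\in X_\Gamma$.

By Lemma \ref{curve} and $G=KAN$, there is a unique $B\in AN$ such that $B\Phi_W$ is a normalized curve of $u$. Its monodromy $Bg_\Gamma B^{-1}$ lies in $K$ if and only if $Bg_\Gamma B^{-1}g_\Gamma^{-1}\in K\cap AN=\{1\}$. This means that $B\in AN_\Gamma$ (compare \cite[Section 6]{Nie}).

Conversely, each pair $(W,B)$ gives a solution on $\bc^*$ by Lemma \ref{curve}. The highest weight component of $F(0)\ket$ is $\ket$, and $\mu$ is dominant. Therefore $\|B\Phi_W\ket\|$ is comparable to $|z|^{-\omega_i(\mu)}$ near $0$, which gives $u_i=2\gamma_i\log|z|+O(1)$.

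If $W$ is constant, then $F$ is a constant $n_0\nu_0\in NN_+$ with $n_0^{-1}\mu n_0=\mu-f$. Differentiation shows that $z^{-\mu}n_0z^\mu=\Phi_0$, and \eqref{finite} follows from $\omega_i(\mu-\rho)=\alpha_i$.
\end{proof}

\section{Growth of the integrals}\label{grow}

In this section $V$ is any solution of \eqref{cyl} on a neighborhood of $\{t\ge0\}$ that is $2\pi$-periodic in $\theta$. Put
\[
E_i(t)=\int_0^t\!\!\int_0^{2\pi}e^{v_i},\qquad T_i(t)=-\frac1{2\pi}\int_0^{2\pi}V_i(t+\ii\theta)\,d\theta.
\]
For a solution of \eqref{toda}, $E_i(t)=m_i(e^t)-m_i(1)$. Averaging \eqref{cyl} gives
\begin{equation}\label{TE}
\frac{dT_i}{dt}(t)=\frac{dT_i}{dt}(0)+\frac2\pi E_i(t).
\end{equation}
So $T_i$ is convex, and
\begin{equation}\label{Tbound}
-C(1+t)\le T_i(t)\le C(1+t)(1+E_i(t)).
\end{equation}

The following estimate plays the role that Nevanlinna theory has in \cite{E}.

\begin{lemma}\label{L1}
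There is a constant $C$, depending only on $\fg$, such that every solution of \eqref{cyl} on the closed unit disc satisfies
\[
|W_j(0)|^{1/d_j}\le CL,\qquad L=1+\int_{|\zeta|<1}|V|.
\]
Here $W_j$ is regarded as a function of $\zeta$.
\end{lemma}

\begin{proof}
Since $-V_i$ is subharmonic, $-V_i\le CL$ for $|\zeta|\le\frac34$. Choose $\zeta_0$ with $|\zeta_0|<\frac1{20}$ and $|V(\zeta_0)|\le CL$, and let $D(r)$ be the closed disc of radius $r$ about $\zeta_0$. Choose the normalized curve with $\kappa(\zeta_0)=1$. The holomorphic functions $y_i=\langle i|\Phi\ket$ satisfy $|y_i|^2\le e^{-V_i}$, with equality at $\zeta_0$. Thus $\log|y_i|\le CL$ on $D(\frac23)$ and $\log|y_i(\zeta_0)|\ge-CL$.

By Jensen's formula, $y_i$ has at most $CL$ zeros $a$ in $D(\frac12)$. Put $g=y_i/\prod_a(\zeta-a)$. By the maximum principle $\log|g|\le CL$ on $D(\frac23)$. Also $\log|g(\zeta_0)|\ge-CL$, and $g$ has no zeros in $D(\frac12)$. The Borel--Carath\'eodory and Cauchy inequalities give $|\partial_\zeta^k\log g|\le CL$ on $D(\frac14)$ for $1\le k\le h$. Hence
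\begin{equation}\label{logder}
|\partial_\zeta^k\log y_i|^{1/k}\le C\Big(L+\sum_a\frac1{|\zeta-a|}\Big)\quad\text{for }|\zeta|<\tfrac15,\ 1\le k\le h.
\end{equation}

Where no $y_i$ vanishes, $\Phi$ has a holomorphic Gauss decomposition $\Phi=\Theta\nu$ with $\Theta\in N\exp\fh$ and $\nu\in N_+$. Then $\Theta^{-1}\Theta'$ lies both in $f+\fb$ and in $b+\fn$, where $b=\sum(\log y_i)'H_i$. So it equals $f+b$, and $W_j=D_j[b]$. By homogeneity, $|W_j|^{1/d_j}$ is bounded by a constant times the sum over $i$ of the right sides of \eqref{logder}. Its integral over $|\zeta|<\frac15$ is therefore at most $CL$. Since it is subharmonic, the lemma follows.
\end{proof}

\begin{proposition}\label{merom}
If $\liminf_{t\to\infty}e^{-at}E_i(t)<\infty$ for one $i$ and some $a>0$, then all the $W_j$ are meromorphic at $z=\infty$.
\end{proposition}

\begin{proof}
We first pass from one component to the others. As in \cite[Section 2]{LMNSWX}, we use circular means and Jensen's inequality. Suppose that $E_i(t)\le M$ with $t\ge3$ and $M\ge1$, and let $a_{ij}<0$. There is $t_*\in[t-1,t]$ with $\int_0^{2\pi} e^{v_i(t_*+\ii\theta)}d\theta\le M$. Jensen's inequality gives
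\[
\sum_{k\ne i}|a_{ik}|T_k(t_*)-2T_i(t_*)\le\log M .
\]
By \eqref{Tbound}, $T_j(t_*)\le CtM$. By convexity,
\[
\frac{dT_j}{dt}(t-2)\le T_j(t_*)-T_j(t_*-1)\le CtM,
\]
so $E_j(t-2)\le CtM$. The Dynkin diagram is connected, so after at most $n$ steps we find $a_1>0$ and $t_l\to\infty$ with $E_k(t_l)\le e^{a_1t_l}$ for all $k$.

Now $|v_k|\le2e^{v_k}-v_k$, and the mean of $-v_k$ over a circle is $\sum_ja_{kj}T_j$. By \eqref{Tbound}, the integral of $|V|$ over one period of the strip $t_l-2<t<t_l$ is at most $Ct_le^{a_1t_l}$. Apply Lemma \ref{L1} to the unit discs centered on the line $t=t_l-1$. It gives $|W_j|\le C|z|^{a_2}$ on the circles $|z|=e^{t_l-1}$, with $C$ and $a_2$ independent of $l$. By Cauchy's estimate, the Laurent coefficients of $W_j$ of index greater than $a_2$ vanish.
\end{proof}

Suppose now that the $W_j$ are meromorphic at infinity, and define the order
\[
s=\max\{0,\ \max_j(\deg W_j)/d_j\}.
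\]
Choose $X\in\fh$ with $I_j(X)=\lim_{z\to\infty}z^{-sd_j}W_j$. Let $\ell_i$ be the perimeter of
\begin{equation}\label{polygon}
\Pi_i=\text{the convex hull of }\{\omega_i(wX):w\in\cw\}\text{ in }\bc,
\end{equation}
where the perimeter of a segment is twice its length. If $s>0$, then $X\ne0$. The numbers $\omega_i(wX)$ then have sum zero and do not all vanish, because $\cw\omega_i$ spans $\fh^*$. So $\ell_i>0$.

\begin{proposition}\label{asymp}
If $s=0$, then all the $E_i$ are bounded. If $s>0$, then $E_i(t)\sim\frac12\ell_ie^{st}$ for every $i$.
\end{proposition}

\begin{proof}
Put $\widetilde\Phi=\Phi z^{s\rho}$ and $\ca_\infty=f+\sum I_j(X)p_j$. Uniformly for $0\le\theta\le2\pi$,
\begin{equation}\label{shear}
\widetilde\Phi^{-1}\widetilde\Phi'=z^s\Big(f+\sum z^{-sd_j}W_jp_j\Big)+s\rho=z^s\big(\ca_\infty+o(1)\big),
\end{equation}
and $-V_i=2\log\|\widetilde\Phi\ket\|-2s\omega_i(\rho)t$. We apply Gronwall's inequality to $\widetilde\Phi$ and its inverse. If $s=0$, it gives $|V_i|\le C(1+t)$. The convex function $T_i$ then has bounded derivative, and $E_i$ is bounded. If $s>0$, it gives
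\begin{equation}\label{dom}
|V_i|\le Ce^{st}.
\end{equation}

Let $s>0$. Fix $\theta$ and $i$, and work in the $i$th fundamental representation. In the variable $r=e^{st}/s$ we have $d\widetilde\Phi/dr=\widetilde\Phi\,(Q+o(1))$ with $Q=e^{\ii s\theta}\ca_\infty$. All the weights lie in the convex hull of $\cw\omega_i$. So the largest real part of an eigenvalue of $Q$ is $\beta=\beta_i(s\theta)$, where
\[
\beta_i(\varphi)=\max_{p\in\Pi_i}\re(e^{\ii\varphi}p).
\]
We claim that
\begin{equation}\label{lyap}
\lim_{r\to\infty}r^{-1}\log\|\widetilde\Phi(r)\ket\|=\beta.
\end{equation}

Let $\mathcal E_+$ be the sum of the generalized eigenspaces of $Q$ for the eigenvalues of real part $\beta$, and let $\mathcal E_-$ be the sum of the others. Choose $w$ with $\re(e^{\ii s\theta}\omega_i(wX))=\beta$ and write $\ca_\infty=\nu^{-1}(f+wX)\nu$ with $\nu\in N_+$. The covector $\langle i|\nu$ is a left eigenvector of $Q$ with eigenvalue $e^{\ii s\theta}\omega_i(wX)$. It vanishes on $\mathcal E_-$ and takes the value $1$ on $\ket$. Hence $\ket\notin\mathcal E_-$.

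We now use Perron's invariant cone argument. For small $\varepsilon>0$, choose an inner product with $\mathcal E_+\perp\mathcal E_-$ such that $\re\langle Qy,y\rangle/|y|^2$ is within $\varepsilon$ of $\beta$ on $\mathcal E_+$ and is at most $\beta-4\varepsilon$ on $\mathcal E_-$. Choose $c\ge1$ such that the cone $|y_-|\le c|y_+|$ contains $\ket$. Choose $r_0$ so that the term $o(1)$ has norm at most $\varepsilon/(1+c)$ beyond $r_0$. For $0\le\sigma\le r-r_0$, the vector $y(\sigma)=\widetilde\Phi(r-\sigma)^{-1}\widetilde\Phi(r)\ket$ satisfies $dy/d\sigma=(Q+o(1))y$ and $y(0)=\ket$. Then
\begin{align*}
\Big|\frac{d}{d\sigma}\log|y_+|-\beta\Big|&\le2\varepsilon&&\text{in the cone},\\
\frac{d}{d\sigma}\log|y_-|&\le\beta-3\varepsilon&&\text{on its boundary}.
\end{align*}
So $y$ stays in the cone. Taking $\sigma=r-r_0$, we see that $\log\|\widetilde\Phi(r)\ket\|$ differs from $\beta r$ by at most $2\varepsilon r+O(1)$. This proves \eqref{lyap}, that is, $-e^{-st}V_i\to\frac2s\beta_i(s\theta)$.

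If $I_j(X)\neq0$, then $sd_j\in\bz$. Hence $e^{2\pi\ii s}X\in\cw X$, and $\beta_i$ has the period $2\pi s$ as well as $2\pi$. By Cauchy's formula for the perimeter, its mean over any period is $\ell_i/2\pi$. By \eqref{dom} and dominated convergence, $T_i\sim\ell_ie^{st}/\pi s$. The derivative of a convex function lies between its left and right difference quotients, so $dT_i/dt\sim\ell_ie^{st}/\pi$. We conclude by \eqref{TE}.
\end{proof}

\section{Reduction to a Levi subalgebra}\label{levi}

Let $\cm$ be the field of germs of meromorphic functions at $z=\infty$. We use three standard facts about irregular singularities. In them the zero polynomial is given degree $0$.

\smallskip
\noindent(I1) Consider an operator $\nabla y=y'+Qy$ on $\cm^r$. Over some field $\bc((z^{-1/b}))$, its matrix can be transformed into $\operatorname{diag}(q_1,\dots,q_r)+C$, where $q_k\in z^{1/b}\bc[z^{1/b}]$ and the constant $C$ commutes with the diagonal term. The degrees in $z$ of the $q_k$ are invariants, called the slopes of $\nabla$, and $\Irr\nabla$ is their sum. The slopes of a block triangular operator are those of its diagonal blocks. See \cite{Ka}.

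\smallskip
\noindent(I2) Let $\fg$ be semisimple and $\ca\in\fg\otimes\cm$. Over some $\bc((z^{-1/b}))$, $\ca$ is gauge equivalent to $q+C$, where $q\in z^{1/b}\fh[z^{1/b}]$ and $C\in\fg$ commutes with $q$. The number $\deg q$ is the largest slope of $y'+[\ca,y]$ and is called the slope of $\ca$. If $\ca$ is gauge equivalent over such a field to $z^s(\ca_\infty+\text{lower terms})$, with $s>0$ and $\ca_\infty$ not nilpotent, then its slope is $s$. See \cite[Section 9]{BV} and \cite[Sections 1.2 and 2]{KS}.

\smallskip
\noindent(I3) The index theorem of Malgrange \cite{Ma}: on $\cm^r$,
\[
\dim\operatorname{coker}\nabla-\dim\ker\nabla=\Irr\nabla .
\]

By \eqref{shear} and (I2), the order of a polynomial $W$ equals the slope of $\ca_W$; both vanish if $W$ is constant. Applying an index formula to the adjoint connection is familiar from the study of rigid connections \cite{FG}. Our connection may be reducible, so we first pass to a Levi subalgebra.

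\begin{proposition}\label{lower}
If $W\in X_\Gamma$ is polynomial of order $s>0$, then $s\ge1/h_\Gamma$.
\end{proposition}

\begin{proof}
Since $h_\Gamma\ge1$, we may assume that $s<1$. Let $P\subseteq G$ be a parabolic subgroup of least dimension such that $\ca_W$ is gauge equivalent under $G(\cm)$ to some $\ca\in\fp\otimes\cm$. Let $\Phi$ be a $P$-valued solution of $\Phi^{-1}\Phi'=\ca$ near infinity. Its monodromy is conjugate in $G$ to $g_\Gamma$, so it lies in a maximal torus of $P$. Conjugate elements of a maximal torus are conjugate under the Weyl group. After conjugating $P$, $\ca$ and $\Phi$ by a constant, we may therefore assume that $\fh\subset\fp$ and that the monodromy is $g_\Gamma$.

Write $\fp=\fz\oplus\fm\oplus\fu$, where $\fu$ is the nilradical and $\fz\oplus\fm\supset\fh$ is the Levi subalgebra, with center $\fz$ and semisimple part $\fm$. Let $\Psi$ be the set of roots of $\fm$. Decompose $\ca=\ca_\fz+\ca_\fm+\ca_\fu$, and consider
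\[
\nabla y=y'+[\ca_\fm,y]\quad\text{on }\fm\otimes\cm.
\]
The group $P$ acts on $\fm=\fp/(\fz\oplus\fu)$. The multivalued holomorphic solutions of $\nabla y=0$ are $y=\Phi^{-1}\cdot Y$ with $Y\in\fm$.

\emph{Step 1: $\Psi$ is nonempty and $\Irr\nabla\le s|\Psi|$.} The algebra $\fg$ has a $\fp$-stable filtration on whose quotients $\fu$ acts by zero. By (I1), $\ca_\fz+\ca_\fm$ also has slope $s$. Its polynomial $q$ in (I2) can be taken to be $q_\fz+q_\fm$, where $q_\fz\in z\,\fz[z]$ is the part of $\ca_\fz$ of positive degree and $q_\fm$ is the polynomial of $\ca_\fm$. Thus $s=\max\{\deg q_\fz,\deg q_\fm\}$. As $0<s<1$, we get $q_\fz=0$ and $\deg q_\fm=s$. So $\Psi$ is a parabolic subsystem, and $\Irr\nabla=\sum_{\tau\in\Psi}\deg\tau(q_\fm)\le s|\Psi|$.

\emph{Step 2: $\ker\nabla=0$.} Suppose that $y=\Phi^{-1}\cdot Y$ lies in $\fm\otimes\cm$ and $Y\ne0$. The stabilizer of $Y$ in the adjoint group of $\fm$ lies in a proper parabolic subgroup. Indeed, if the semisimple part of $Y$ is nonzero, then its centralizer is a proper Levi subgroup; otherwise we take the Jacobson--Morozov parabolic subgroup of $Y$. So the stabilizer of $Y$ in $P$ lies in a parabolic subgroup $P_1\subsetneq P$ of $G$.

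The map $\Phi^{-1}P_1$ to $P/P_1$ is the composition of $y$ with the algebraic map $P\cdot Y\to P/P_1$. Hence it is single-valued and meromorphic at infinity. As $P/P_1$ is projective, it extends holomorphically to infinity, and so it lifts to a holomorphic germ $p$ with values in $P$. Then $\Phi p$ takes values in $P_1$. The gauge transform of $\ca$ by $p$ lies in $\fp_1\otimes\cm$, contrary to the choice of $P$.

\emph{Step 3: $\dim\operatorname{coker}\nabla\ge\rk\Psi+2|\Psi\cap\Delta_\Gamma|$.} The right side is the dimension of the subspace of $\fm$ fixed by $g_\Gamma$. For $Y$ in this subspace, $y=\Phi^{-1}\cdot Y$ is single-valued near infinity, although it need not be meromorphic. Using the Killing form of $\fm$ and a large circle, define the functional
\[
\xi\longmapsto\oint(\xi,y)\,\frac{dz}{z}\qquad\text{on }\fm\otimes\cm.
\]
It vanishes on the image of $\nabla$, because $(\nabla\xi,y)=(\xi,y)'$. It determines all the Laurent coefficients of $y$, and hence $Y$. So the fixed subspace embeds in the dual of the cokernel.

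By (I3), the three steps give $\rk\Psi+2|\Psi\cap\Delta_\Gamma|\le s|\Psi|$. Hence $s\ge1/h_\Gamma$.
\end{proof}

\section{Solutions of the least order}\label{least}

For a root system $\Psi$ of rank $r$, let $d_1(\Psi),\dots,d_r(\Psi)$ be the degrees of its Weyl group. We perturb the constant system inside a Levi subalgebra, placed so that all the obstructions of Lemma \ref{frob} lie in that subalgebra.

\begin{proposition}\label{exist}
Let $\Psi$ be a parabolic subsystem and $s>0$. If
\begin{equation}\label{count}
\sum_j\lfloor s\,d_j(\Psi)\rfloor>|\Psi\cap\Delta_\Gamma|,
\end{equation}
then $X_\Gamma$ contains a polynomial $W$ whose order lies in $(0,s]$.
\end{proposition}

\begin{proof}
Write $\Psi=\{\tau\in\Delta:\tau(x)=0\}$ with $x\in\fh_\br$. The set $\Delta_\Gamma\cup-\Delta_\Gamma$ is a root system with positive roots $\Delta_\Gamma$. Moving $x$ and $\Psi$ by its Weyl group changes neither side of \eqref{count}. So we may assume that
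\begin{equation}\label{position}
\tau(x)\ge0\quad\text{for all }\tau\in\Delta_\Gamma.
\end{equation}
Choose $w\in\cw$ with $wx$ dominant, and put
\[
\lambda=w\mu,\qquad \fq=\fh\oplus\bigoplus_{\tau(wx)\le0}\fg_\tau .
\]
Then $\fq\supset\fh\oplus\fn$. Its Levi subalgebra $\fl$ has the root system $w\Psi$, which is generated by simple roots of $\fg$. The set $S$ of Lemma \ref{frob} consists of the roots $w\tau$ with $\tau\in\Delta_\Gamma$ and $\tau(x)\le0$. By \eqref{position}, $|S|=|\Psi\cap\Delta_\Gamma|$.

Let $\tilde p_j\in\fl\cap\fn_+$ be the elements in (DS) for $[\fl,\fl]$, so that $[\rho,\tilde p_j]=(d_j(\Psi)-1)\tilde p_j$. Consider
\begin{equation}\label{family}
\ca=f-\lambda+\sum_j\phi_j(z)\tilde p_j,\qquad \phi_j\in z\bc[z],\quad\deg\phi_j\le s\,d_j(\Psi).
\end{equation}
The tuples $\phi$ form a vector space whose dimension is the left side of \eqref{count}. The $|S|$ polynomials $c_\tau$ vanish at $\phi=0$, so their common zero set has positive dimension. Choose $\phi\ne0$ in it. Then $\ca$ has semisimple monodromy.

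By (DS), a polynomial gauge transformation takes $\ca$ to some $\ca_W$ with $W$ polynomial. All $\zeta$-derivatives of a polynomial in $z$ vanish at $z=0$, so $W_j(0)=I_j(-\lambda)=I_j(-\mu)$. Thus $W\in X_\Gamma$.

Let $s_1=\max_j(\deg\phi_j)/d_j(\Psi)\in(0,s]$. The gauge transform of $\ca$ by $z^{s_1\rho}$ has leading term $z^{s_1}(f+\sum b_j\tilde p_j)$, with constants $b_j$ that are not all zero. The element $f+\sum b_j\tilde p_j\in\fq$ is not nilpotent, since its projection to $\fl$ is not, by (DS) for $[\fl,\fl]$. By (I2), $\ca$ has slope $s_1$, and this is the order of $W$.
\end{proof}

To compare \eqref{count} with Definition \ref{defh} we need an inequality for the degrees. Its proof is modeled on the Jacobian calculations for root valuation strata in \cite{GKM}.

\begin{lemma}\label{degrees}
For every root system $\Psi$ of rank $r\ge1$ and every $s>0$,
\[
\sum_{j=1}^r\lceil s\,d_j(\Psi)\rceil\ge\frac{s|\Psi|+r}{2}.
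\]
If equality holds, then $1/s$ is an integer.
\end{lemma}

\begin{proof}
Let $J_1,\dots,J_r$ be basic invariants of the Weyl group of $\Psi$ on its reflection representation $\bc^r$, and put $k_j=\lceil s\,d_j(\Psi)\rceil$. Let $\mathbb K$ be an algebraic closure of the field of rational functions $\bc(c_1,\dots,c_r)$. The field $\mathbb L=\bigcup_b\mathbb K((x^{1/b}))$ of Puiseux series is algebraically closed; write $\val$ for the lowest exponent of a series. There is $q\in\mathbb L^r$ with
\begin{equation}\label{arc}
J_j(q)=c_jx^{k_j},\qquad1\le j\le r.
\end{equation}
We have $\val q\ge s$. Otherwise the leading coefficient of $q$ would be a nonzero common zero of the $J_j$.

The automorphism $\sigma$ of $\mathbb L$ with $\sigma(x^a)=e^{2\pi\ii a}x^a$ fixes the right side of \eqref{arc}. Hence $\sigma q=wq$ for an element $w$ of the Weyl group. Choose linear coordinates on $\bc^r$ in which $w$ is diagonal, with eigenvalues $e^{2\pi\ii a_l}$ and $0<a_l\le1$. All exponents of the coordinate $q_l$ lie in $(a_l+\bz)\cap[s,\infty)$. Let $b_l$ be the least element of this set. Then $b_l\ge a_l$.

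The derivations $\partial/\partial c_j$ extend to $\mathbb K$ and act on $\mathbb L$ coefficient by coefficient. So $\val(\partial q_l/\partial c_j)\ge b_l$. The Jacobian of $(J_1,\dots,J_r)$ is a nonzero constant $C$ times the product of the positive roots of $\Psi$. Differentiating \eqref{arc} gives
\[
C\prod_{\tau\in\Psi^+}\tau(q)\cdot\det\Big(\frac{\partial q_l}{\partial c_j}\Big)=x^{k_1+\dots+k_r}.
\]
Therefore
\[
\sum k_j\ge\frac{s|\Psi|}2+\sum b_l\ge\frac{s|\Psi|}2+\sum a_l\ge\frac{s|\Psi|+r}2 .
\]
The last step holds because $w$ is real, so that the $a_l$ other than $\frac12$ and $1$ come in pairs $a,1-a$.

If equality holds, then $\val\tau(q)=s$ for all $\tau$, and $b_l=a_l$ for all $l$. So $\val q=s$ and $s=\min a_l$. Write $s=k/m$ in lowest terms. The characteristic polynomial of $w$ is rational, so $e^{2\pi\ii/m}$ is also an eigenvalue. Hence $k=1$.
\end{proof}

\begin{proposition}\label{sharp}
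The set $X_\Gamma$ contains a polynomial of order $1/h_\Gamma$, and $h_\Gamma$ is an integer.
\end{proposition}

\begin{proof}
Put $s=1/h_\Gamma$. By Propositions \ref{lower} and \ref{exist}, the first claim follows once \eqref{count} holds for some $\Psi$.

If all the $\gamma_i$ are integers, then every quotient in Definition \ref{defh} is less than $1$, so $h_\Gamma=1$. For $\Psi=\{\pm\tau_1\}$, condition \eqref{count} reads $2>1$.

If some $\gamma_i\notin\bz$, then the subsystem $\{\pm\tau_i\}$ shows that $h_\Gamma\ge2$. Let $\Psi$ attain the maximum in Definition \ref{defh}, and put $r=\rk\Psi$ and $l=|\Psi\cap\Delta_\Gamma|$. Then $s|\Psi|=r+2l$. For $s_+$ slightly larger than $s$, Lemma \ref{degrees} gives
\[
\sum_j\lfloor s\,d_j(\Psi)\rfloor=\sum_j\lceil s_+d_j(\Psi)\rceil-r\ge\frac{s_+|\Psi|-r}2>l,
\]
which is \eqref{count}.

For $s_-$ slightly smaller than $s$, condition \eqref{count} must fail, by Propositions \ref{lower} and \ref{exist}. Thus
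\[
\sum_j\lceil s\,d_j(\Psi)\rceil=\sum_j\lfloor s_-d_j(\Psi)\rfloor+r\le l+r=\frac{s|\Psi|+r}2.
\]
So equality holds in Lemma \ref{degrees}, and $h_\Gamma=1/s$ is an integer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{second}]
The parametrization is Proposition \ref{param}. Cases (a) and (b) follow from Propositions \ref{param}, \ref{asymp} and \ref{lower}, and case (c) from Proposition \ref{merom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Condition \eqref{growth} excludes cases (b) and (c) of Theorem \ref{second}, which proves (i). Proposition \ref{sharp} and case (b) give the solution in (ii). For $\varepsilon>0$ the functions $u_i(\varepsilon z)+2\log\varepsilon$ also solve \eqref{toda}, and their limits are multiplied by $\varepsilon^{1/h_\Gamma}$.

In (iii), the integrality and the criterion for $h_\Gamma=1$ were obtained in the proof of Proposition \ref{sharp}. A positive order is at least $1/d_n=1/h$, so $h_\Gamma\le h$. If $\Delta_\Gamma$ is empty, then $\Psi=\Delta$ gives $h_\Gamma\ge|\Delta|/n=h$.
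\end{proof}

\begin{proof}[Proof of Corollary \ref{local}]
With $z=\frac12e^{-\zeta}$ and $v_i=u_i+2\log|z|$, we are in the setting of Section \ref{grow}. By Proposition \ref{merom} the order $s$ is defined, and either $s=0$ or $s\ge1/h$. By Proposition \ref{asymp}, the hypothesis excludes the second case, and in the first case all the integrals are finite.

For the optimality take $\gamma_i=1/h$ for all $i$, so that $\Delta_\Gamma$ is empty, and take $u$ from Theorem \ref{main}(ii). The integrals for the solution $u_i(1/z)-4\log|z|$ grow like positive multiples of $r^{-1/h}$.
\end{proof}

\appendix
\section{The types $A$, $B$ and $C$}

We use the standard coordinates $L_i$, in which $\tau_i=L_i-L_{i+1}$, except that $\tau_n=L_n$ for $B_n$ and $\tau_n=2L_n$ for $C_n$. The value $\tau(\Gamma)$ is obtained by replacing $L_i$ with $x_i$, where
\[
x_i=\begin{cases}\gamma_i+\dots+\gamma_n&\text{for $A_n$ and $B_n$},\\
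\gamma_i+\dots+\gamma_{n-1}+\frac12\gamma_n&\text{for }C_n,\end{cases}
\]
and $x_{n+1}=0$ for $A_n$.

For $B_n$ and $C_n$, sort $x_1,\dots,x_n$ into classes under $x\sim y$ if $x\equiv\pm y\pmod\bz$. Call the classes of $0$ and $\frac12$ \emph{special} and the others \emph{ordinary}. Let $a$ be the number of ordinary classes that occur, $b$ the number of special classes that occur, and $c$ the number of ordinary classes that occur for exactly one index.

\begin{proposition}\label{abc}
For $A_n$, $h_\Gamma$ is the number of classes modulo $\bz$ among $x_1,\dots,x_{n+1}$. For $C_n$,
\[
h_\Gamma=2a+\max\{b-c,0\}.
\]
For $B_n$ the same formula holds if the class of $\frac12$ does not occur, and $h_\Gamma=2a+2$ if it does.
\end{proposition}

\begin{proof}
The numerator and denominator in Definition \ref{defh} are additive over the irreducible components of $\Psi$, which are again parabolic. So we may take $\Psi$ irreducible.

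Suppose first that $\Psi$ consists of the differences of $k\ge2$ forms $\epsilon_iL_i$ with distinct indices. Here $\epsilon_i=1$ for $A_n$, and $\epsilon_i=\pm1$ otherwise. If the numbers $\epsilon_ix_i$ fall into $g$ classes modulo $\bz$, of sizes $k_l$, then the quotient is
\[
\frac{k(k-1)}{\sum k_l^2-1}\le\frac{g\,k(k-1)}{k^2-g}\le g,
\]
with equality when all $k_l=1$. This settles type $A$. In types $B$ and $C$ the largest possible $g$ is $2a+b-c$.

The remaining $\Psi$ consist of all the roots supported on $k\ge1$ of the indices. Suppose that $k_l$ of these lie in the $l$th ordinary class, $p$ in the class of $0$, and $q$ in the class of $\frac12$. The quotient is $2k^2/D$, where
\[
D=\sum_{l=1}^a k_l^2+(2p^2+p)+(2q^2\pm q),
\]
with the plus sign for $C_n$ and the minus sign for $B_n$.

Suppose that the type is $B_n$ and the class of $\frac12$ occurs. We have $(p+q)^2\le2p^2+p+2q^2-q$, so Cauchy's inequality gives $k^2\le(a+1)D$. Equality holds for $k_l=q=1$ and $p=0$. Hence $h_\Gamma=2a+2$.

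In the other cases, pair $\min\{b,c\}$ of the special classes with distinct ordinary classes that occur only once. For $k_l\le1$ we have $(k_l+p)^2\le k_l^2+2p^2+p$, and likewise for $q$ in type $C$. Cauchy's inequality, with weight $\frac12$ on the unpaired special classes, gives $2k^2\le(2a+\max\{b-c,0\})D$. If $a\ge1$, the value $2a$ is attained for $k_l=1$ and $p=q=0$. Together with the value $2a+b-c$ above, this proves the formula.
\end{proof}

We finish with the two numerical examples of \cite{Nie}. For $C_3$ and $\Gamma=(-\frac12,\frac14,1)$ we have $x=(\frac14,\frac34,\frac12)$, so $h_\Gamma=3$. The classification therefore holds as soon as one $m_i(R)$ is $o(R^{1/3})$. A solution of order $\frac13$ comes from the system \eqref{family} with $\ca=f-\mu+z\,e_{\tau_1+\tau_2}$. For $B_2$ and $\Gamma=(-\frac12,\frac14)$ we have $x=(-\frac14,\frac14)$ and $h_\Gamma=2$, and $\ca=f-\mu+z\,e_1$ has order $\frac12$.

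The exponent for types $B$ and $C$ need not agree with that of the type $A$ system from which they are obtained by symmetry. For example, $C_2$ with $\Gamma=(\frac14,0)$ has $h_\Gamma=2$, whereas $A_3$ with $\Gamma=(\frac14,0,\frac14)$ has $h_\Gamma=3$.

\end{document}
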